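\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\md}{\mathrm{md}}
\newcommand{\Eh}{\mathrm{Eh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\parskip 6pt
\parindent 0pt
\baselineskip 14pt

\title{A gap below the Barba and Ehlich determinant bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The determinant of a $\pm1$ matrix of odd order $n$ is subject to a bound
of Barba (1933) when $n\equiv1\pmod4$, and to a bound of Ehlich (1964) when
$n\equiv3\pmod4$. We prove that a matrix of large order which misses its
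bound must miss it by a factor $1-c/n$, where $c>0$ is absolute. This lowers
the upper bound in the Hadamard maximal determinant problem for all but
$O(\sqrt x\,)$ of the odd orders up to $x$. When $n\equiv1\pmod4$ we classify
the matrices that come within a factor $1-(3-\varepsilon)/n$ of the bound:
each attains it, or does so after a single entry is negated. We also observe
that the maximal determinants of orders $9$, $21$ and $37$ obey one formula,
whose relative distance from Barba's bound is asymptotic to $4/n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Overview}
How close can a determinant with entries $\pm1$ come to the classical upper
bounds without reaching them? Write $\md(n)$ for the largest determinant of
an $n\times n$ \emph{sign matrix}, that is, a matrix with entries $\pm1$.
Barba \cite{Ba} showed that for odd $n$ it is at most
\[
B(n):=(n-1)^{(n-1)/2}\sqrt{2n-1}\ .
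\]
For $n\equiv3\pmod4$, Ehlich \cite{Eh} found a smaller bound. For large $n$
it equals
\[
\Eh(n):=(n-3)^{(n-7)/2}\left(\tfrac{11n}{7}-3\right)^{3}
\sqrt{\tfrac{4n}{7}-3}
\]
when $7$ divides $n$, and $(1-O(n^{-2}))\,\Eh(n)$ otherwise.

These bounds are seldom attained. Equality in Barba's requires
$n=a^2+(a+1)^2$, and Brouwer \cite{Br} achieved it for odd prime powers $a$.
Equality in Ehlich's is confined to a similarly thin set \cite{Co,Ta}, and no
example with $n>3$ is known. For the remaining orders there are many lower
bounds, among them those of Orrick \& Solomon \cite{OS} and the recent records
in \cite{Bu}. Exhaustive searches have lowered the upper bounds in individual
small orders \cite{CKM,Or,BOOZ}. In general, however, we know of no earlier
improvement beyond rounding down to a multiple of $2^{n-1}$, which gains a
proportion $O(2^nn^{-n/2})$. See \cite{BEHO} for a survey.

We show here that there is a gap of relative width at least $c/n$ beneath each
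bound.

\begin{thm}\label{thm:three}
There is a constant $c>0$ such that the following holds for all large
$n\equiv3\pmod4$. If a sign matrix $M$ of order $n$ satisfies
$|\det M|\ge(1-c/n)\,\Eh(n)$, then $|\det M|=\Eh(n)$, and $n=7(a^2+a+1)$ for
some integer $a$.
\end{thm}

\begin{thm}\label{thm:one}
Fix $\lambda<3$. For all large $n\equiv1\pmod4$, a sign matrix $M$ of order
$n$ with $|\det M|\ge(1-\lambda/n)\,B(n)$ either attains Barba's bound, or
differs in exactly one entry from a matrix that attains it.
\end{thm}

\begin{cor}\label{cor:md}
Let $n$ be large and odd.
\begin{enumerate}
\item If $n\equiv3\pmod4$ and $n$ is not of the form $7(a^2+a+1)$, then
\[
\md(n)<\left(1-\frac cn\right)\Eh(n)\ .
\]
\item If $n\equiv1\pmod4$ and $\md(n)\ne B(n)$, as happens whenever $2n-1$ is
not a square, then
\[
\md(n)\le\left(1-\frac{3-o(1)}n\right)B(n)\ .
\]
\item If $n\equiv1\pmod4$ and $\md(n)=B(n)$, then the second and third largest
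determinants of order $n$ are exactly
\[
\left(1-\frac{2}{n-1}\left(1\mp\frac1{\sqrt{2n-1}}\right)\right)B(n)\ .
\]
\end{enumerate}
\end{cor}

By (3), the width $1/n$ is of the right order in Brouwer's dimensions. We do
not know whether it is of the right order in (1) and (2), and we do not
determine $\md(n)$ for any new $n$. The examples in \S\ref{sec:examples}
suggest that the constant $3$ in (2) cannot be raised beyond $4$.

Barba and Ehlich maximize over all positive definite matrices with the
diagonal and the congruence properties of $MM^T$. That class has no such gap,
since changing one symmetric pair of entries of the optimum by $4$ costs only a
proportion $O(n^{-2})$ of the determinant. We use $MM^T$ and $M^TM$ together.
The identities linking them have long served to prune computer searches
\cite{CKM,Or,BOOZ}. Our main point is that they forbid \emph{every} small
perturbation of the optimal Gram matrix. We prove this for Ehlich's matrix in
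\S\ref{sec:rigid}. To apply it we need a stability version of Ehlich's theorem,
which occupies \S\ref{sec:three}. In \S\ref{sec:one} a finer analysis of the
same identities gives Theorem \ref{thm:one}.

\section{Preliminaries}\label{sec:prelims}

\subsection*{Notation}
We write $\one$ and $J$ for the all-ones vector and matrix, and $A_i$ for row
$i$ of $A$. For a vector or matrix, $\|A\|^2$ is the sum of the squares of the
entries and $\|A\|_1$ is the sum of their absolute values. Thus
$\|A\|_1\le\|A\|^2$ when the entries are integers. The operator norm is
$\|A\|_\op$, and $\langle A,A'\rangle=\sum A_{ik}A'_{ik}$. The symbol
$[\,\cdot\,]$ equals $1$ if the enclosed statement is true, and $0$ otherwise.

\subsection*{Gram matrices}
Let $M$ be a sign matrix of odd order $n$, and put $G=MM^T$ and $G'=M^TM$. Two
rows that each contain an even number of $-1$s have inner product congruent to
$n$ mod $4$. Row negations do not affect $G'$, and column negations do not
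affect $G$. We may therefore assume throughout that
\[
G\equiv G'\equiv nJ\pmod4\ .
\]
For any scalar $N$, writing $G=NI+W$ and $G'=NI+W'$ gives
\begin{equation}\label{eqn:link}
WM=MW'\ ,\qquad M^TWM=NW'+W'^2\ ,\qquad MW'M^T=NW+W^2\ .
\end{equation}

\subsection*{Block matrices}
Given a partition $P$ of an index set, let $W_P$ have entry $3$ at $(i,k)$ if
$i$ and $k$ lie in the same class, and $-1$ otherwise. If the classes have
sizes $n_\alpha=Nx_\alpha$, the formula for a rank-one update gives
\begin{equation}\label{eqn:block}
\det(I+W_P/N)=\prod_\alpha(1+4x_\alpha)\cdot
\left(1-\sum_\alpha\frac{x_\alpha}{1+4x_\alpha}\right).
\end{equation}
When there are seven classes we can write $W_P=U\Gamma U^T$. Here the columns
of $U$ are the indicator vectors of the classes, and $\Gamma=4I_7-J_7$ has
eigenvalues $4$ and $-3$.

\section{Rigidity}\label{sec:rigid}

In this section and the next, $n\equiv3\pmod4$ is large, $N=n-3$, and all
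implied constants are absolute.

\begin{prop}\label{prop:rigid}
There is an $\varepsilon>0$ with the following property. Suppose that a sign
matrix $M$ has
\[
G=NI+W_P+4E\ ,\qquad G'=NI+W_{P'}+4E'\ ,
\]
where $E$, $E'$ are integer matrices and $P$, $P'$ each have seven classes, of
sizes $n_\alpha$ and $n'_\beta$. If
\[
\|E\|^2+\sum_\alpha\left(n_\alpha-\tfrac n7\right)^2\le\varepsilon n
\quad\text{and}\quad
\|E'\|^2+\sum_\beta\left(n'_\beta-\tfrac n7\right)^2\le\varepsilon n\ ,
\]
then $E=E'=0$ and every class has size $n/7$.
\end{prop}

\begin{proof}
Call row $i$ of $M$ \emph{clean} if $E_i=0$, and column $j$ clean if $E'_j=0$.
For small $\varepsilon$ every class has at least $n/9$ clean members. Note also
that $\|M\|_\op^2=\|G\|_\op=O(n)$.

Let $m_j$ be column $j$ of $M$, and let $b_j=U^Tm_j$ list its sums over the
seven row classes. If row $i$ is clean and lies in class $\alpha$, the first
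identity in (\ref{eqn:link}) reads
\[
(\Gamma b_j)_\alpha=(MW_{P'})_{ij}+4(ME')_{ij}\ .
\]
The first term on the right depends on $j$ only through its class. So if
$j^\circ$ is a clean column in the class of $j$, then
$(\Gamma(b_j-b_{j^\circ}))_\alpha=4(ME')_{ij}$. Square this and sum over the
clean rows. Since $\Gamma$ is invertible, we get
\begin{equation}\label{eqn:bj}
\|b_j-b_{j^\circ}\|=O(\|E'_j\|)=O(\sqrt{\varepsilon n}\,)\ .
\end{equation}
In particular, the clean columns of a class all have the same $b_j$. As
$\sum_j\|b_j\|^2=\tr(U^TGU)=O(n^2)$, this forces $\|b_{j^\circ}\|=O(\sqrt n\,)$.

Now take the $(j,k)$ entry of the second identity in (\ref{eqn:link}). We have
$|m_j^TEm_k|\le\|E\|_1\le\varepsilon n$, and the entries of $W_{P'}E'$ and
$E'^2$ are also $O(\varepsilon n)$. Hence
\[
4NE'_{jk}=b_j^T\Gamma b_k-(NW_{P'}+W_{P'}^2)_{jk}+O(\varepsilon n)\ .
\]
The middle term on the right depends only on the classes of $j$ and $k$.
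Subtract the same equation for $(j^\circ,k^\circ)$, whose left side is zero,
and use (\ref{eqn:bj}). The result is $E'_{jk}=O(\sqrt\varepsilon\,)$. These
entries are integers, so $E'=0$ when $\varepsilon$ is small. Transposing $M$
gives $E=0$.

All rows and columns are now clean. The $(\alpha,\beta)$ block of $M$
consequently has a constant row sum $p_{\alpha\beta}$ and a constant column sum
$q_{\alpha\beta}$, both $O(\sqrt n\,)$. Adding up its entries in two ways gives
$n_\alpha p_{\alpha\beta}=n'_\beta q_{\alpha\beta}$, so
\[
n_\alpha(p_{\alpha\beta}-q_{\alpha\beta})
=(n'_\beta-n_\alpha)\,q_{\alpha\beta}=O(\sqrt\varepsilon\,n)\ .
\]
The left side is a multiple of $n_\alpha$, and so must vanish. Thus
$n_\alpha=n'_\beta$ whenever $q_{\alpha\beta}\ne0$. Finally, for
$\alpha\ne\gamma$,
\[
\sum_\beta n'_\beta\,q_{\alpha\beta}q_{\gamma\beta}
=(U^TGU)_{\alpha\gamma}=-n_\alpha n_\gamma\ne0\ .
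\]
Some $\beta$ therefore has $q_{\alpha\beta}q_{\gamma\beta}\ne0$, and
$n_\alpha=n'_\beta=n_\gamma$. The column classes are treated in the same way.
\end{proof}

\section{Upper bounds in order $4k+3$}\label{sec:three}

We must show that a nearly optimal determinant puts both Gram matrices within
the range of Proposition \ref{prop:rigid}. It will help to allow matrices of
order less than $n$, while keeping $N$ fixed.

\begin{definition}\label{def:adm}
A symmetric integer matrix $W$ of order at most $n$ is \emph{admissible} if its
diagonal entries equal $3$, all its entries are congruent to $3$ mod $4$, and
$NI+W$ is positive definite. We put
\[
\Phi(W):=\det(I+W/N)\ ,\qquad \Phi^*:=\Eh(n)^2/N^n\ ,
\]
and
\[
D(W):=\frac1{n^2}\,\min_P\left(h(W,P)
+\sum_\alpha\left(n_\alpha-\tfrac n7\right)^2\right).
\]
Here $P$ runs over partitions of the index set into seven possibly empty
classes, and $h(W,P)$ counts the positions where $W$ and $W_P$ differ.
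\end{definition}

Observe that $\Phi^*$ is the value of (\ref{eqn:block}) at
$x_1=\dots=x_7=n/(7N)$.

\subsection*{Local stability}
The next inequality will control a row of $W$ that differs from the block
pattern in many places.

\begin{lem}\label{lem:row}
Let $a_1,\dots,a_7$ be bounded integer-valued random variables, and put
\[
z_\beta=\Av a_\beta-[\beta=1]\ ,\qquad Z=\sum_\beta z_\beta\ ,\qquad
d_\gamma=\sum_\beta\Av\left(a_\beta-[\beta=\gamma]\right)^2 .
\]
If $d_\gamma\ge1/2$ for all $\gamma\ne1$, then
\[
K:=112z_1-49Z+88d_1-32\sum_\beta z_\beta^2+14Z^2\ \ge\ d_1/5\ .
\]
\end{lem}

\begin{proof}
We may take the $a_\beta$ to be independent. Let $v=d_1-\sum z_\beta^2$ be the
sum of their variances, and let $u=\sum\Av(a_\beta^2-a_\beta)\ge0$. Then
\[
S:=\sum\Av a_\beta^2=d_1+2z_1+1=1+Z+u\ ,
\]
and so $K=7Z+14Z^2+56u+32v$. The integer-valued variable $\sum a_\beta-1$ has
mean $Z$ and variance $v$, whence $v+Z^2\ge|Z|$. It follows that $K\ge7\omega$,
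where $\omega:=|Z|+u+v$. It now suffices to prove $d_1\le34\omega$.

We always have $d_1\le2S+2\le4+2\omega$, which settles the case
$\omega\ge1/8$. Suppose $\omega<1/8$, and put $y_\beta=\Av a_\beta$. Since
$\sum|y_\beta|\le S$ and $\sum y_\beta^2=S-v$, some $\gamma$ has
\[
|y_\gamma|\ge1-v/S\ge1-8v/7\ .
\]
Every integer satisfies $a^2-a\ge-2a$, so $u\ge-2y_\gamma$, and $y_\gamma$ must
be positive. Then $d_\gamma=S-2y_\gamma+1\le3\omega<1/2$. The hypothesis
forces $\gamma=1$, and we are done.
\end{proof}

\begin{lem}\label{lem:local}
There are constants $\delta,c_0\in(0,1)$ as follows. Let $W$ be admissible with
$D(W)\le\delta$, let $P$ attain the minimum defining $D(W)$, and write
$W=W_P+4E$. Then
\[
\log\frac{\Phi^*}{\Phi(W)}\ \ge\ c_0\min\left\{1,\
\frac{\|E\|^2+\sum_\alpha(n_\alpha-n/7)^2}{n^2}\right\}\ \ge\ c_0D(W)\ .
\]
\end{lem}

\begin{proof}
The second inequality holds because $h(W,P)\le\|E\|^2$. We prove the first in
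three steps.

\emph{Step 1: the class sizes.} Let $f(x_1,\dots,x_7)$ be the logarithm of
(\ref{eqn:block}). At $x_\alpha=1/7$ its gradient is $\frac{63}{44}\one$, and
its Hessian is
\[
-2\left(\tfrac7{11}\right)^2I-\left(\tfrac{49}{44}\right)^2J\ .
\]
So $f$ is uniformly concave near this point, and its gradient at
$x_\alpha=n/(7N)$ is a positive multiple of $\one$. Since $\sum n_\alpha\le n$
and $|n_\alpha-n/7|\le\sqrt\delta\,n$, we get for small $\delta$
\[
\log\frac{\Phi^*}{\Phi(W_P)}\ge
\frac1{4n^2}\sum_\alpha\left(n_\alpha-\tfrac n7\right)^2 .
\]
It remains to bound $\log(\Phi(W_P)/\Phi(W))$ below by a constant multiple of
$\min\{1,\|E\|^2/n^2\}$.

\emph{Step 2: a quadratic inequality.} The eigenvalues of $G_0:=NI+W_P$ lie
between $N/2$ and $2N$. With $X=\mathrm{diag}(x_\alpha)$ we have
\[
NG_0^{-1}=I-R/N\ ,\qquad R=U\Gamma(I+X\Gamma)^{-1}U^T .
\]
Evaluating at $X=I/7$, we find
\begin{equation}\label{eqn:R}
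R_{ik}=\tfrac{28}{11}\,[\,i,k\text{ lie in one class}\,]-\tfrac{49}{44}
+O(\sqrt\delta\,)\ ,
\end{equation}
so that $|R_{ik}|\le3/2$. We claim that for small $\delta$,
\begin{equation}\label{eqn:quad}
4\langle R,E\rangle+8\|E\|^2-\frac{16}N\sum_iE_iRE_i^T\ \ge\
\frac{\|E\|^2}{100}\ .
\end{equation}

Let $H$ be the set of $i$ for which $E_i$ has more than $\sqrt\delta\,n$
non-zero entries. Then $|H|\le\sqrt\delta\,n$. For $i\in H$, let $e_i$ be $E_i$
with its coordinates in $H$ replaced by zeros. If a row vector $e$ has at most
$\sqrt\delta\,n$ non-zero entries, the Cauchy--Schwarz inequality gives
$eRe'^T/N=O(\delta^{1/4}\|e\|\,\|e'\|)$ for every $e'$. We may therefore replace
the sum in (\ref{eqn:quad}) by $\sum_{i\in H}e_iRe_i^T$, at a cost of
$O(\delta^{1/4}\|E\|^2)$ on the left side.

A position $(i,k)$ with both indices or neither in $H$ now contributes
$4R_{ik}E_{ik}+8E_{ik}^2\ge2E_{ik}^2$. What is left is $8\sum_{i\in H}F_i$,
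where
\[
F_i:=R_i\cdot e_i+2\|e_i\|^2-\frac2N\,e_iRe_i^T\ .
\]
Fix $i\in H$, and number the classes so that $i$ lies in the first. Let
$a_\beta=(W_{ik}+1)/4$, with $k$ chosen uniformly from the part of class
$\beta$ outside $H$. Each such part has $(1+O(\sqrt\delta\,))N/7$ elements. In
the notation of Lemma \ref{lem:row}, both $\sum|z_\beta|$ and $\sum z_\beta^2$
are at most $d_1$, so (\ref{eqn:R}) yields
\[
F_i=\frac N7\left(\frac K{44}+O(\sqrt\delta\,d_1)\right),\qquad
\|e_i\|^2=\frac N7\left(1+O(\sqrt\delta\,)\right)d_1\ .
\]
To check the hypothesis of that lemma, let $h_\gamma$ count the entries in which
row $i$ would differ from the block pattern if $i$ were placed in class
$\gamma$. For $\gamma\ne1$ we have $h_1+h_\gamma\ge n_1+n_\gamma-1$, while the
minimality of $P$ gives $h_1\le h_\gamma+O(\sqrt\delta\,n)$. Thus
$h_\gamma\ge(1-O(\sqrt\delta\,))\,n/7$, and
$d_\gamma\ge1-O(\sqrt\delta\,)\ge1/2$. We conclude that
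\[
F_i\ge\left(\tfrac1{220}-O(\sqrt\delta\,)\right)\|e_i\|^2 .
\]
The positions with exactly one index in $H$ contribute
$2\sum_{i\in H}\|e_i\|^2$ to $\|E\|^2$, so (\ref{eqn:quad}) follows.

\emph{Step 3: the determinant.} Put $a=\|E\|/n$ and
$g(\tau)=\log\det(I+4\tau G_0^{-1}E)$. This function is concave on $[0,1]$, with
$g(0)=0$ and $g(1)=\log(\Phi(W)/\Phi(W_P))$. As $\tr E=0$, for small $\tau a$
we have
\[
g(\tau)=-\frac{4\tau\langle R,E\rangle+8\tau^2Q}{N^2}+O(\tau^3a^3)\ ,\qquad
Q:=N^2\tr\left((G_0^{-1}E)^2\right)\ge\frac{\|E\|^2}4\ .
\]
Since $E$ has at most $\delta n^2$ non-zero entries,
$\|E\|_1\le\sqrt\delta\,n\|E\|$. Hence
\[
Q=\|E\|^2-\frac2N\sum_iE_iRE_i^T+O(\delta\|E\|^2)\ .
\]
Choose a small absolute constant $a_0$, and then take $\delta$ small in terms
of $a_0$. If $a\le a_0$, then (\ref{eqn:quad}) gives $g(1)\le-a^2/200$. If
$a>a_0$, take $\tau=a_0/a$. Then
\[
g(\tau)\le O(a_0\sqrt\delta\,)-2a_0^2+O(a_0^3)\le-a_0^2\ ,
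\]
and concavity gives $g(1)\le g(\tau)/\tau\le-a_0^2$.
\end{proof}

\subsection*{Symmetrization}
To remove the hypothesis $D(W)\le\delta$, we join $W$ to a block matrix by
small steps that never decrease $\Phi$. The basic move, replacing one row and
column by a copy of another, is Ehlich's \cite{Eh}, and parallels Zykov's
symmetrization of graphs \cite{Zy}. Deducing stability from such a process is a
known device in extremal graph theory; see \cite{LPSS}. Call a partition
\emph{balanced} if its class sizes differ by at most one.

\begin{lem}\label{lem:path}
Every admissible matrix begins a finite sequence of admissible matrices along
which $\Phi$ never decreases, and which ends at $W_P$ for some balanced $P$.
Each step alters or deletes one row and the corresponding column.
\end{lem}

\begin{proof}
Group the indices of $W$ into classes of equal rows. If $W$ does not yet have
the required form, then either
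\begin{itemize}
\item[(a)] the entry $w$ joining some two classes has $|w|\ge3$, or
\item[(b)] $W=W_P$, and some two classes, joined by $w=-1$, differ in size by at
least two.
\end{itemize}
Take such a pair of classes, with sizes $x$ and $y$. Let $W_0$ be the principal
submatrix on the other indices. Let $C$ be the two-column matrix of entries
joining those indices to the two classes, and define
\[
\Sigma=\begin{pmatrix}p&s\\s&q\end{pmatrix}
:=\begin{pmatrix}3&w\\w&3\end{pmatrix}-C^T(NI+W_0)^{-1}C\ .
\]
Now let $x$ and $y$ vary. Taking a Schur complement gives
\[
\Phi=\Phi(W_0)\left(1+\frac{px+qy}N+\frac{(pq-s^2)\,xy}{N^2}\right).
\]
Admissibility amounts to positive definiteness of $I+\Delta\Sigma\Delta/N$,
where $\Delta=\mathrm{diag}(\sqrt x,\sqrt y)$. By continuity, it persists along
any path of real $x,y\ge0$ on which $\Phi$ does not decrease.

If $p<0$, then $\Phi$ decreases in $x$, because $1+qy/N>0$. We delete the first
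class, one index at a time. The case $q<0$ is symmetric.

If $pq\le s^2$, then $\Phi$ is convex along the line on which $x+y$ is constant,
so it is non-decreasing in one of the two directions. We move indices one at a
time in that direction until a class is empty.

Otherwise $\Sigma$ is positive definite. This forces $|w|<3$, so we are in case
(b), where $p=q$. Moving one index from the larger class to the smaller then
increases $xy$, and hence $\Phi$.

The first two operations reduce the number of classes. The third preserves it,
and reduces the sum of the squares of the sizes. So the process ends.
\end{proof}

\begin{lem}\label{lem:seven}
For each $\delta>0$ there is an $\eta>0$ such that, for large $n$, every
admissible $W_P$ with $P$ balanced and $\Phi(W_P)\ge(1-\eta)\Phi^*$ has
$D(W_P)\le\delta/2$.
\end{lem}

\begin{proof}
Let $P$ have $k$ classes and $yn$ indices. Replacing every $x_\alpha$ in
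(\ref{eqn:block}) by their mean introduces an error $O(k/n^2)$, so
\[
\Phi(W_P)=\psi(k,y)+O(1/n)\ ,\qquad
\psi(k,y):=\left(1+\frac{4y}k\right)^{k-1}\left(1-y+\frac{4y}k\right).
\]
Likewise $\Phi^*=\psi(7,1)+O(1/n)$. The function $\psi$ extends continuously to
the compact set $\{1,2,\dots,\infty\}\times[0,1]$, so it suffices to show that
its only maximum there is at $(7,1)$.

The derivative $\partial\psi/\partial y$ has the sign of $3-4y(k-4)/k$. For
$k\le16$ the maximum therefore occurs only at $y=1$. Of these sixteen values,
the largest is $\psi(7,1)=8.604\ldots$ and the next is $\psi(6,1)=8.573\ldots$.
For $k\ge16$ the maximum over $y$ is $\frac14(1+\frac3{k-4})^{k-1}$. This
decreases with $k$, and is below $7.2$ at $k=16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $|\det M|\ge(1-c/n)\Eh(n)$ with $c\le1$, and put $W=G-NI$. Then $W$ is
admissible, and $\log(\Phi^*/\Phi)\le3c/n$ all along the sequence given by
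Lemma \ref{lem:path}. Take $\delta$ from Lemma \ref{lem:local}. For large $n$,
that lemma shows that no term of the sequence has $\delta/2<D\le\delta$. The
last term has $D\le\delta/2$ by Lemma \ref{lem:seven}, and each step changes $D$
by $O(1/n)$. Working backwards, we obtain $D(W)\le\delta/2$.

Lemma \ref{lem:local} now applies to $W$ itself, and gives
\[
\|E\|^2+\sum_\alpha\left(n_\alpha-\tfrac n7\right)^2\le\frac{3c}{c_0}\,n\ .
\]
The same holds for $G'$. If $3c\le c_0\varepsilon$, Proposition \ref{prop:rigid}
shows that $G=NI+W_P$ with seven classes of size $m=n/7$. Hence
\[
(\det M)^2=\Eh(n)^2=(n-3)^{n-7}(11m-3)^6(4m-3)\ .
\]
As $n-7$ is even, $4m-3$ must be an odd square $(2a+1)^2$, and $m=a^2+a+1$.
\end{proof}

\section{Upper bounds in order $4k+1$}\label{sec:one}

From now on $n\equiv1\pmod4$ and $N=n-1$. We write
\[
G=NI+J+4E\ ,\qquad G'=NI+J+4E'\ ,
\]
where $E$ and $E'$ are symmetric integer matrices with zero diagonal. Put
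$d=E\one$, $d'=E'\one$ and $\theta_i=d_i/n$. Let $r=M\one$ and $r'=M^T\one$ be
the vectors of row and column sums. Each statement below about rows has a
counterpart for columns, obtained by transposing $M$.

\subsection*{Estimates}
In the next two lemmas we assume $|\det M|\ge(1-3/n)B(n)$.

\begin{lem}\label{lem:expand}
We have $\|E\|^2=O(n)$, and
\[
n\left(1-\frac{|\det M|}{B(n)}\right)
=\frac1n\sum_{i,k}\left(E_{ik}+4E_{ik}^2\right)-4\sum_i\theta_i^2
+O(n^{-1/2})\ .
\]
Moreover $|\det M|=B(n)$ if and only if $E=0$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_n>-1$ be the eigenvalues of $(J+4E)/N$. Their sum is $n/N$,
and
\[
\xi:=\Big(\sum x_i^2\Big)^{1/2}\ge\frac{\sqrt{n^2+8\|E\|^2}}N\ .
\]
Put $\varphi(x)=x-\log(1+x)$. The ratio
$\varphi(x)/x^2=\int_0^1t\,(1+tx)^{-1}dt$ decreases with $x$, so
$\sum\varphi(x_i)\ge\varphi(\xi)$. Therefore
\[
\log\frac{B(n)^2}{\det G}=\sum\varphi(x_i)-\varphi(n/N)
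\ge\frac12\left(\xi-\frac nN\right).
\]
This gives both $\|E\|^2=O(n)$ and the criterion for equality. Next,
$\det G/B(n)^2=\det(I+A)$, where
\[
A=4(NI+J)^{-1}E=\frac4N\left(I-\frac J{2N+1}\right)E\ .
\]
Here $\|A\|=O(n^{-1/2})$ and $\sum E_{ik}=O(n)$, so
\begin{align*}
\log\det(I+A)&=\tr A-\tfrac12\tr A^2+O(n^{-3/2})\\
&=-\frac2{n^2}\sum E_{ik}-\frac8{n^2}\|E\|^2+\frac8{n^3}\|d\|^2+O(n^{-3/2})\ .
\end{align*}
Halving and exponentiating gives the stated expansion.
\end{proof}

\begin{lem}\label{lem:entry}
The entries of $r$ are $O(\sqrt n\,)$, those of $E$ are $O(1)$, and for all
$i,k$,
\begin{equation}\label{eqn:star}
E_{ik}=\frac{M_iE'M_k^T}n+\theta_i+\theta_k+8\theta_i\theta_k
-\frac{4\,E_i\cdot E_k}n+O(n^{-1/2})\ .
\end{equation}
\end{lem}

\begin{proof}
The first and last identities in (\ref{eqn:link}) now read
\begin{align}
4(EM-ME')&=r\one^T-\one r'^T ,\label{eqn:I}\\
rr^T+4ME'M^T&=(2n-1)J+4NE+4(d\one^T+\one d^T)+16E^2 .\label{eqn:II}
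\end{align}
Let $\rho$ be the common mean of the entries of $r$ and of $r'$. Since
$\|M\|_\op^2=O(n)$, taking norms in (\ref{eqn:I}) gives
$\|r-\rho\one\|^2=O(n)$. Together with $\|r\|^2=\one^TG'\one=2n^2+O(n)$, this
shows that $\rho^2=2n+O(1)$ and $r_i=O(\sqrt n\,)$. Every term of (\ref{eqn:II})
other than $4NE$ then has entries $O(n)$, so $E_{ik}=O(1)$.

Averaging row $i$ of (\ref{eqn:I}), we get
\[
r_i=\rho+\frac4n\left(E_i\cdot r-M_i\cdot d'\right)=\rho\,(1+4\theta_i)+O(1)\ .
\]
Hence $r_ir_k=2n(1+4\theta_i)(1+4\theta_k)+O(\sqrt n\,)$. Substituting this in
(\ref{eqn:II}) and dividing by $4n$ yields (\ref{eqn:star}).
\end{proof}

\subsection*{One exceptional row}
We will reduce the theorem to the following case, which can be treated exactly.

\begin{lem}\label{lem:border}
Suppose that $E$ and $E'$ vanish outside their first row and column, and that
\[
M=\begin{pmatrix}\epsilon&y^T\\x&Z\end{pmatrix},
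\]
where $\epsilon=\pm1$ and neither $x$ nor $y$ is constant. Then there are real
numbers $\alpha,\beta,s$ such that
\[
G_{1k}=\alpha+(\epsilon-\beta)M_{k1}\quad(k\ge2)\ ,\qquad
\beta^2=\alpha^2\ ,\qquad s^2=2N+\alpha^2 .
\]
They depend only on $x$, $y$ and $Z$.
\end{lem}

\begin{proof}
We have $ZZ^T=NI+J-xx^T$ and $Z^TZ=NI+J-yy^T$. Computing $ZZ^TZ$ in two ways
gives
\[
(Z\one)\one^T-(Zy)y^T=\one(Z^T\one)^T-x(Z^Tx)^T .
\]
The rows of this matrix lie in the span of $\one$ and $y$, and its columns lie
in the span of $\one$ and $x$. So it equals
$s\one\one^T-\alpha'x\one^T-\alpha\one y^T+\beta xy^T$ for suitable
coefficients, and
\begin{align*}
Z\one&=s\one-\alpha'x\ ,& Zy&=\alpha\one-\beta x\ ,\\
Z^T\one&=s\one-\alpha y\ ,& Z^Tx&=\alpha'\one-\beta y\ .
\end{align*}
The entries $G_{1k}$ are those of $Zy+\epsilon x$, which gives the first claim.
For the second, compare coefficients of $y$ in $Z^TZy=(\one\cdot y)\one$. For
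the third, compare coefficients of $\one$ in $ZZ^T\one=2N\one-(\one\cdot x)x$.
\end{proof}

\subsection*{The classification}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose there were counterexamples of unbounded order. We pass freely to
subsequences of them, and take all limits as $n\to\infty$.

\emph{Step 1: heavy rows.} Order the rows of $M$ so that $\|E_i\|_1$ is
non-increasing, and the columns so that $\|E'_j\|_1$ is. We may assume that for
each fixed $i$ the limits
\[
\mu_i=\lim\frac{\|E_i\|_1}n\ ,\qquad t_i=\lim\theta_i\ ,\qquad
\sigma_i=\lim\frac{\|E_i\|^2}n
\]
exist, as do their primed counterparts. Call row $i$ \emph{heavy} if $\mu_i>0$,
and column $j$ heavy if $\mu'_j>0$. Since $\|E\|_1=O(n)$, the sum $\sum\mu_i$ is
finite.

Let $E^{(h)}$ be $E$ with its first $h$ rows and columns deleted. In the
expansion of Lemma \ref{lem:expand}, each entry $e$ of $E^{(h)}$ contributes
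$e+4e^2\ge3|e|$ to the first sum. Also
$\sum_{i>h}\theta_i^2=O(\|E_{h+1}\|_1/n)$. The entries of $E$ are bounded, so
its leading $h\times h$ block is negligible, and we obtain
\begin{equation}\label{eqn:budget}
\sum_{i\le h}\kappa_i+3\limsup\frac{\|E^{(h)}\|_1}n\le\lambda+O(\mu_{h+1})\ ,
\end{equation}
where $\kappa_i:=2t_i+8\sigma_i-4t_i^2$. From $|t_i|\le\mu_i$ and
$\sigma_i\ge\max\{\mu_i,\mu_i^2\}$ we get $\kappa_i\ge\min\{4\mu_i,2\}$. Letting
$h\to\infty$,
\begin{equation}\label{eqn:count}
\sum_i\min\{4\mu_i,2\}<3\ ,\qquad\text{and likewise}\qquad
\sum_j\min\{4\mu'_j,2\}<3\ .
\end{equation}

\emph{Step 2: heavy rows are affine in the heavy columns.} Choose a row index
$k$ uniformly at random. We may assume that the bounded integer variables
$M_{kj}$ and $E_{ik}$, for fixed $i$ and $j$, converge jointly in distribution
to variables $X_j$ and $Y_i$. We may also assume that $M_i\cdot E'_j/n$
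converges, say to $\gamma_{ij}$. By Lemma \ref{lem:entry}, the signs $X_j$ have
mean zero and are pairwise uncorrelated. The $Y_i$ are integer-valued, with
$\Av Y_i=t_i$, $\Av|Y_i|=\mu_i$ and $\Av Y_i^2=\sigma_i$.

In (\ref{eqn:star}), the terms containing $\theta_k$ or $E_k$ are
$O(\|E_k\|_1/n)$, and so tend to zero in mean. The first term is
$\sum_j(M_i\cdot E'_j/n)M_{kj}$. The part of this sum with $j>h$ has mean square
at most
\[
\frac{\|M\|_\op^2}n\sum_{j>h}\frac{\|E'_j\|_1^2}{n^2}
=O\left(\frac{\|E'_{h+1}\|_1}n\right).
\]
Letting $n$ and then $h$ tend to infinity, we conclude that almost surely
\begin{equation}\label{eqn:affine}
Y_i=t_i+\sum_j\gamma_{ij}X_j\ ,\qquad|\gamma_{ij}|\le\mu'_j\ .
\end{equation}

\emph{Step 3: at most one row is heavy.} Let row $i$ be heavy, so that
$Y_i\ne0$ with positive probability. If $\mu'_1\ge1/2$, then (\ref{eqn:count})
gives $\sum_{j\ge2}\mu'_j<1/4$. The integer $Y_i$ is then determined by $X_1$,
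and so $\mu_i\ge1/2$. If instead $\mu'_1<1/2$, then $\sum_j\mu'_j<3/4$, and
(\ref{eqn:affine}) forces $|t_i|>1/4$. Either way $\mu_i>1/4$.

The same holds for columns, so by (\ref{eqn:count}) at most two columns are
heavy. Thus $Y_i$ is an affine function of $(X_1,X_2)$, which is uniform on
$\{\pm1\}^2$. A non-zero affine function vanishes at no more than two of these
four points, so in fact $\mu_i\ge1/2$. By (\ref{eqn:count}) again, only the
first row can be heavy, and likewise only the first column. In particular
$\mu_2=\mu'_2=0$, and (\ref{eqn:budget}) gives
\begin{equation}\label{eqn:light}
\limsup\frac{\|E^{(1)}\|_1}n\le\frac\lambda3<1\ ,\qquad
\limsup\frac{\|E'^{(1)}\|_1}n\le\frac\lambda3<1\ .
\end{equation}
We will use this through the inequality
\begin{equation}\label{eqn:split}
|M_iE'M_k^T|\le|M_i\cdot E'_1|+|M_k\cdot E'_1|+\|E'^{(1)}\|_1\ .
\end{equation}

\emph{Step 4: the shape of a heavy row.} Suppose the first row is heavy. Then
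$Y_1=(p+qX_1)/2$ for integers $p\equiv q\pmod2$, not both zero, and
\[
\kappa_1=p^2+p+2q^2<3\ .
\]
The only solutions are $(p,q)=(-2,0)$ and $(-1,\pm1)$. In the first case
$t_1=-1$ and $\sigma_1=1$, so (\ref{eqn:star}) with $i=k=1$ gives
$M_1E'M_1^T/n\to-2$. But here $\gamma_{11}=0$, and this contradicts
(\ref{eqn:light}) and (\ref{eqn:split}). So $Y_1$ takes the values $0$ and $-1$,
each with probability $1/2$.

\emph{Step 5: the other entries vanish.} Uniformly for $i\ge2$ we have
$\|E_i\|_1=o(n)$, and hence by (\ref{eqn:I}),
\[
M_i\cdot E'_1=(EM)_{i1}-\tfrac14(r_i-r'_1)=o(n)\ .
\]
For $i,k\ge2$, combining (\ref{eqn:star}), (\ref{eqn:light}) and
(\ref{eqn:split}) now gives $|E_{ik}|\le\lambda/3+o(1)<1$. So $E^{(1)}=0$ for
large $n$, and similarly $E'^{(1)}=0$.

The first row and the first column of $M$ each contain $n/2+O(\sqrt n\,)$
entries of either sign. Lemma \ref{lem:border} therefore applies, and shows that
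$G_{1k}$ depends only on $M_{k1}$ for $k\ge2$. If the first row is not heavy, it
follows that $G_{1k}=1$ for all such $k$, and $M$ attains Barba's bound. If it
is heavy, Step 4 shows that the two values of $G_{1k}$ are $1$ and $-3$. Then
$\alpha=-1$, so $\beta=\pm1$, and necessarily $\beta=-\epsilon$. Negating the
corner entry of $M$ changes every $G_{1k}$ with $k\ge2$ to $-1$. After a
negation of the first row, the Gram matrix is $NI+J$. In neither case is $M$ a
counterexample.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:md}]
Parts (1) and (2) are immediate from the two theorems. For (3), let $M$ attain
$B(n)$. Then $E=E'=0$, so by (\ref{eqn:I}) all its row and column sums have one
value $\rho$, and $\rho^2=2n-1$. It follows that $M^{-1}=(M^T-J/\rho)/N$.
Negating the entry $M_{ij}$ multiplies the determinant by
\[
1-2M_{ij}(M^{-1})_{ji}=1-\frac2N\left(1-\frac{M_{ij}}\rho\right).
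\]
Both signs of $M_{ij}$ occur. By Theorem \ref{thm:one} with $\lambda=5/2$, no
other determinant lies between these values and $B(n)$, or between the two
values themselves.
\end{proof}

\section{Examples: the orders $9$, $21$ and $37$}\label{sec:examples}

The matrices of Theorem \ref{thm:one} correspond to $\alpha=\pm1$ in Lemma
\ref{lem:border}. The next case is $\alpha=3$ and $\beta=3\epsilon$. Here the
entries $G_{1k}$ equal $1$ or $5$, and $s^2=2N+9$. Writing $s=2t+3$ leads to the
orders
\[
n=2t^2+6t+1=9,\ 21,\ 37,\ 57,\ 81,\ \dots\qquad(t\ge1)\ ,
\]
for none of which is $2n-1$ a square. As in \cite{OS}, we scale a determinant of
order $n=4k+1$ by dividing out $2^{n-1}k^{2k-1}$. Barba's bound then becomes
$k\sqrt{8k+1}$.

\begin{prop}\label{prop:family}
Let $n=2t^2+6t+1$. Form $G_t$ from $NI+J$ by changing $t^2$ off-diagonal entries
of the first row, and the matching entries of the first column, from $1$ to $5$.
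Then the scaled value of $\sqrt{\det G_t}$ is the integer
\[
\nu_t=\tfrac12\,t\,(2t^2+9t+3)\ ,
\]
and $\sqrt{\det G_t}=\left(1-4/n+O(n^{-3/2})\right)B(n)$.
\end{prop}

\begin{proof}
Put $j=t^2$ and write $G_t=A+J$. Then $\det A=N^{n-2}(N^2-16j)$, and
\[
\one^TA^{-1}\one=\frac{N-j}N+\frac{N(1+j)-8j}{N^2-16j}\ .
\]
Hence $\det G_t=N^{n-3}(2N^3+N^2-40jN+16j^2)$. The square of the scaled value is
therefore
\[
k^2(8k+1)-10jk+j^2 .
\]
With $k=t(t+3)/2$ this expands to $\nu_t^2$. The last claim follows because
$j/k=2+O(n^{-1/2})$.
\end{proof}

\begin{table}[ht]
\begin{tabular}{r|r|rr|l}
$t$ & $n$ & $\nu_t$ & $k\sqrt{8k+1}$ & Status of $\nu_t$\\ \hline\hline
1 & 9  & 7   & 8.25   & maximal \cite{EZ}\\
2 & 21 & 29  & 32.02  & maximal \cite{CKM}\\
3 & 37 & 72  & 76.90  & attained in \cite{OS}, maximal \cite{BOOZ}\\
4 & 57 & 142 & 148.82 & no matrix known to us\\
5 & 81 & 245 & 253.77 & no matrix known to us
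\end{tabular}
\smallskip
\caption{The values $\nu_t$ beside the scaled Barba bound.}\label{table:family}
\end{table}

As Table \ref{table:family} shows, the first three values of $\nu_t$ are the
maximal determinants of their orders. The third is the one that Orrick \&
Solomon constructed and conjectured to be optimal. We have not been able to
construct sign matrices with Gram matrix $G_t$ for infinitely many $t$. Such a
construction would show that the best constant in Corollary \ref{cor:md}(2) lies
between $3$ and $4$.

\end{document}
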